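# Optimal sample allocation with unknown variances: the price is three units per stratum

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many extra observations are needed to make up for not knowing the stratum variances in optimal allocation. For $H$ normal strata, the answer is $3(H-1)$. A simple sequential rule, which uses no pilot, prior or bound on the variances, estimates every stratum mean at least as precisely as the Neyman allocation of $3(H-1)$ fewer units computed from the true variances. This holds for every budget $n\ge 3H$ and all parameter values, with no remainder term. No design and estimator can replace $3(H-1)$ by a smaller constant, even for the overall mean alone. We also show that the minimax regret in Robbins's problem of sequentially estimating a normal mean is exactly the cost of three observations. The upper bounds are then applied to finite populations under the heteroscedastic regression model of Mendelson and Elliott.

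## 1 Introduction

The optimal allocation of a stratified sample depends on the stratum variances (Neyman 1934), which are rarely known when a survey is planned. Designers therefore substitute estimates or, as in Mendelson and Elliott (2026), average the loss over a posterior distribution obtained from a pilot. Behind both practices lies a basic question. How much must be lost because the variances are unknown?

We answer this question for normal strata, measuring the loss in sampled units. Take three observations from each stratum. Then give each further observation to the stratum with the largest value of
$$
\frac{w_h\hat\sigma_h}{n_h-2.4},
$$
where $w_h$ is the stratum weight, $n_h$ is the current sample size and $\hat\sigma_h$ is the usual unbiased estimator of the standard deviation. We prove that after $n$ observations the stratified mean is unbiased, with variance at most
$$
\frac{\left(\sum_h w_h\sigma_h\right)^2}{n-3(H-1)}.
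$$
This is Neyman's variance for a sample smaller by $3(H-1)$ units. The comparison also holds in each stratum separately, and the constant is the best possible. Consequently, when sampling can proceed sequentially, no advance information about the variances is worth more than $3(H-1)$ observations.

Section 2 reviews earlier work. Section 3 states the results and derives the upper bounds from two lemmas about a single stratum. Section 4 treats the heteroscedastic regression model, and Section 5 discusses limitations. The remaining proofs are in the appendices.

## 2 Background

### 2.1 Allocation with known or estimated variances

With known variances, the allocation $n_h\propto w_h\sigma_h$ minimizes the variance of the stratified mean (Cochran 1977). Its integer version assigns units in order of priority (Wright 2017). For unknown variances, Draper and Guttman (1968) developed a Bayesian two-phase design, and Clark (2013) studied allocation from imperfect design data. Mendelson and Elliott (2026) extended the Bayesian approach to regression with heteroscedastic errors, using the posterior distribution of Ericson (1969). They optimize the main study for a given pilot and assess the result by simulation.

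### 2.2 Adaptive allocation

Sequential allocation between populations with unknown variances was studied by Robbins, Simons and Starr (1967) and Woodroofe and Hardwick (1990). Étoré and Jourdain (2010) and, recently, Morikawa, Pervin and Kim (2026) give rules that attain Neyman's variance asymptotically. The latter rule is, like ours, a priority rule.

Finite-sample results are usually stated as excess variance. Up to logarithmic factors, Carpentier and Munos (2011) bound the excess by $n^{-3/2}$, with a constant that depends on the disparity of the strata, and by $n^{-4/3}$ without that dependence; see also Carpentier, Munos and Antos (2015). Yu, Zhai and Sra (2019) and Aznag, Cummings and Elmachtoub (2023) obtain $n^{-2}$, up to logarithmic factors, for fixed variances. For two groups and $M$ stages, Zhao (2023) obtains a relative excess of order $n^{-(M-1)/M}$, and proves a lower bound of order $1/n$.

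These upper bounds allow non-normal outcomes. Expressed in sampled units, however, each grows with $n$. We know of no earlier bound that is constant uniformly over budgets and variances, or that identifies the best constant.

### 2.3 The cost of not knowing a single variance

Robbins (1959) considered one normal population, with a loss equal to estimation error plus sampling cost. Under squared error, Starr and Woodroofe (1969) showed that his rule has bounded regret if and only if it starts with at least three observations. This is the closest precedent for our constant. Woodroofe (1977) found the limiting regret, and Woodroofe (1985) gave local asymptotic minimax bounds. Simons (1968) showed that the corresponding cost for fixed-width intervals is finite. Theorem 3 gives the global minimax regret over all stopping rules and estimators.

We borrow four devices. Measuring loss in observations follows Hodges and Lehmann (1970). Reverse martingales were used to bound sample sizes by Simons (1968). Conditioning an early unbiased estimator on the stopped data is due to Blackwell (1947). Conditioning on the threshold set by competing priorities is familiar from priority sampling (Duffield, Lund and Thorup 2007).

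## 3 Analytical results

### 3.1 Notation and model

Stratum $h=1,\dots,H$ yields independent $N(\mu_h,\sigma_h^2)$ observations, where $\mu_h\in\mathbb R$ and $\sigma_h>0$ are unknown. Strata are independent. The target is $\theta=\sum_h w_h\mu_h$ for known $w_h>0$, and we write $\tau_h=w_h\sigma_h$.

A *strategy* consists of a sampling rule, possibly sequential and randomized, and an arbitrary estimator $\hat\theta$. It has size $n$ if it takes at most $n$ observations. Even with known variances, no strategy of size $n$ has maximum mean squared error (MSE) over the means below $(\sum_h\tau_h)^2/n$ (Appendix C).

Let $\gamma_\nu=\sqrt2\,\Gamma((\nu+1)/2)/\Gamma(\nu/2)$ be the mean of a $\chi_\nu$ variable. If stratum $h$ has $n_h$ observations, with mean $\bar y_h$ and residual sum of squares $SS_h$, put $\hat\sigma_h=\sqrt{SS_h}/\gamma_{n_h-1}$. The *priority* of the stratum is
$$
\frac{w_h\hat\sigma_h}{n_h-2.4}. \tag{1}
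$$
The *priority rule* takes three observations per stratum and then repeatedly samples the stratum of highest priority. Its estimator is $\hat\theta=\sum_h w_h\bar y_h$.

### 3.2 Match the optimal allocation

**Theorem 1.** *Let $H\ge2$ and $n\ge3H$. Put $n^*=n-3(H-1)$, and let $n_h^*=n^*\tau_h/\sum_j\tau_j$ be the Neyman allocation of $n^*$ units. After $n$ observations under the priority rule, the means $\bar y_h$ are unbiased and uncorrelated, and*
$$
\mathrm{Var}(\bar y_h)=\sigma_h^2\,\mathrm E\left(\frac1{n_h}\right)\le\frac{\sigma_h^2}{n_h^*},\qquad h=1,\dots,H. \tag{2}
$$
*In particular, $\mathrm E(\hat\theta-\theta)^2\le(\sum_h\tau_h)^2/n^*$.*

By (2), every linear combination of stratum means is estimated at least as well as under the Neyman allocation of $n^*$ units. This includes domains formed from strata. The rule does not use $n$, so one sampling sequence serves all budgets. For a two-arm experiment, the price is three subjects.

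### 3.3 Compare the strata in pairs

We first describe one stratum and omit its subscript. Multiply its Helmert residuals by $w$ to obtain independent $N(0,\tau^2)$ variables $e_1,e_2,\dots$, and put $S_\nu=e_1^2+\dots+e_\nu^2$. After $\nu+1$ observations, the priority (1) equals
$$
I_\nu=\sqrt{S_\nu/g_\nu},\qquad g_\nu=(\nu-1.4)^2\gamma_\nu^2,\qquad \nu\ge2 .
$$
Define
$$
\eta_k=\min_{2\le\nu\le k+1}I_\nu\quad(k\ge1),\qquad U_\nu=\frac{\gamma_{\nu-1}}{\sqrt{S_\nu}},\qquad V=\frac{U_2+2U_3}{3}.
$$
Each $U_\nu$ with $\nu\geq 2$ has mean $1/\tau$, and so does $V$. These variables are defined from the whole sequence, whether or not it is observed.

The first lemma limits oversampling, and the second limits undersampling. They are proved in Appendices A and B.

**Lemma 1.** *Let $0<\ell_0\le\ell_1\le\dots\le\ell_D<\infty$ be constants, and let $K$ be the number of $k\in\{1,\dots,D\}$ with $\eta_k>\ell_k$. Then*
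$$
\mathrm E\{K\max(\ell_K,\eta_{K+1})\}\le\tau .
$$

**Lemma 2.** *We have $V\ge1/(3I_2)$. Moreover, for $\lambda>0$, $\nu\ge3$ and $s\le\lambda^2g_\nu$,*
$$
\mathrm E\left[\left\{V-\frac1{\lambda(\nu+1)}\right\}\mathbf 1\{\eta_{\nu-2}>\lambda\}\ \middle|\ S_\nu=s\right]\ge0 .
$$

**Proof of Theorem 1.** The event that the final allocation is $(k_1,\dots,k_H)$ depends only on the first $k_h-1$ residuals of each stratum. These are independent of the means of the first $k_h$ observations. Given the allocation, the $\bar y_h$ are therefore independent $N(\mu_h,\sigma_h^2/n_h)$ variables. It remains to bound $\mathrm E(1/n_h)$.

*Step 1: represent the allocation by a threshold.* Put $K_h=n_h-3$, $D=n-3H$ and $\eta_{h,0}=\infty$. At every stage,
$$
\min_h\eta_{h,K_h}\ge\max_h\eta_{h,K_h+1}.
$$
This holds initially. If it holds and stratum $h$ is chosen next, then for every $j$,
$$
\eta_{h,K_h+1}=\min(\eta_{h,K_h},I_{h,K_h+2})\ge\eta_{j,K_j+1},
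$$
so it holds at the next stage.

The final $K_h$ is thus the number of entries from stratum $h$ among the $D$ largest entries of the array $\{\eta_{h,k}:k\ge1\}$. Ties between strata have probability zero. Let $\Lambda=\max_h\eta_{h,K_h+1}$ be the $(D+1)$th largest entry.

*Step 2: apply Lemma 1 to stratum $j$.* Condition on the whole sequences of all other strata, and let $\ell_k$ be the $(D-k+1)$th largest of their entries. For $1\le k\le D$, we have $K_j\ge k$ exactly when $\eta_{j,k}>\ell_k$. Also $\Lambda=\max(\ell_{K_j},\eta_{j,K_j+1})$. Hence
$$
\mathrm E(K_j\Lambda\mid\text{strata other than }j)\le\tau_j . \tag{3}
$$

*Step 3: apply Lemma 2 to stratum $h\ne j$.* Let $J$ be the first $\nu\ge2$ with $I_{h,\nu}\le\Lambda$. Since $\eta_{h,K_h+1}\le\Lambda$, we have $J+1\le n_h$. We claim that
$$
\mathrm E\left(\frac{K_j}{\nu+1}\,\mathbf 1\{J=\nu\}\right)\le\mathrm E\left(V_hK_j\Lambda\,\mathbf 1\{J=\nu\}\right),\qquad 2\le\nu\le D+2. \tag{4}
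$$
For $\nu=2$, this follows from the first assertion of Lemma 2.

For $\nu\ge3$, replace $I_{h,2},\dots,I_{h,\nu-1}$ by $+\infty$, and let $\Lambda'$ and $K_j'$ be computed from the resulting array. They depend only on the other strata and on $S_{h,\nu},S_{h,\nu+1},\dots$. The replacement lowers no entry, and it leaves unchanged every entry smaller than $\eta_{h,\nu-2}$. Thus $\Lambda<\eta_{h,\nu-2}$ if and only if $\Lambda'<\eta_{h,\nu-2}$, and in that case $(\Lambda,K_j)=(\Lambda',K_j')$. It follows that
$$
\{J=\nu\}=\{\eta_{h,\nu-2}>\Lambda'\}\cap\{I_{h,\nu}\le\Lambda'\}.
$$
Condition on the other strata and on $S_{h,\nu},S_{h,\nu+1},\dots$. By the Markov property, the earlier part of the path has its conditional law given $S_{h,\nu}$. Lemma 2 with $\lambda=\Lambda'$, multiplied by $K_j'\Lambda'$, gives (4).

*Step 4: combine the bounds.* Sum (4) over $\nu$. Since $V_h$ does not involve stratum $j$, inequality (3) gives
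$$
\mathrm E\left(\frac{n_j-3}{n_h}\right)\le\mathrm E(V_hK_j\Lambda)\le\tau_j\,\mathrm E(V_h)=\frac{\tau_j}{\tau_h}. \tag{5}
$$
Finally, $\sum_{j\ne h}(n_j-3)=n^*-n_h$. Summing (5) over $j\ne h$ yields $n^*\mathrm E(1/n_h)\le\sum_j\tau_j/\tau_h$, which is (2). ∎

### 3.4 Show that the price cannot be reduced

Let $\Delta_n$ be the infimum of the numbers $\Delta\in[0,n)$ for which some strategy of size $n$ satisfies
$$
\mathrm E(\hat\theta-\theta)^2\le\frac{(\sum_h\tau_h)^2}{n-\Delta}\quad\text{for all means and variances.} \tag{6}
$$

**Theorem 2.** *For each $H\ge2$ there is a constant $C_H$ such that, for all $n\ge3H$,*
$$
3(H-1)-C_Hn^{-1/2}\le\Delta_n\le3(H-1).
$$

The upper bound is Theorem 1, and the lower bound is proved in Appendix C. The reason for the constant is that two observations from a highly variable stratum lie close together too often for the stratum to be safely abandoned. A third observation is therefore needed even where the true variance is negligible.

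### 3.5 Charge for each observation

Suppose there is no fixed budget, and an observation from stratum $h$ costs $c_h>0$. The risk is $\mathrm E(\hat\theta-\theta)^2+\sum_hc_h\mathrm E(n_h)$. With known variances, the best real-valued allocation has risk $2\sum_h\tau_h\sqrt{c_h}$. The *regret* is the risk minus this quantity. The case $H=1$ is Robbins's problem.

**Theorem 3.** *For every $H\ge1$, the minimax regret over all strategies equals $3\sum_hc_h$. It is attained by taking three observations per stratum and sampling stratum $h$ until its priority is at most $\sqrt{c_h}$.*

**Proof.** Put $\lambda=\sqrt{c_h}$. Sampling stops almost surely because $I_\nu\to0$. Lemma 1 with $\ell_k\equiv\lambda$ and $D\to\infty$ gives $\lambda\,\mathrm E(n_h-3)\le\tau_h$. Lemma 2, summed over the stopping index, gives $\mathrm E\{1/(\lambda n_h)\}\le\mathrm E(V_h)=1/\tau_h$. As in Theorem 1, the stratum contributes
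$$
\tau_h^2\,\mathrm E(1/n_h)+\lambda^2\,\mathrm E(n_h)\le2\tau_h\lambda+3\lambda^2
$$
to the risk. The matching lower bound is in Appendix C. ∎

## 4 Application to heteroscedastic finite populations

In the model of Mendelson and Elliott (2026), stratum $h$ has $N_h$ units with known sizes $X_{hi}>0$. The outcomes are independent, with
$$
Y_{hi}\sim N(\alpha_hX_{hi},\,v_hX_{hi}^b),
$$
where $b$ is known and $\alpha_h,v_h$ are unknown. Under their diffuse prior, the predictor of the population total $Y$ from samples $s_h$ is
$$
\hat Y=\sum_h\Big(\sum_{i\in s_h}Y_{hi}+\hat\alpha_h\sum_{i\notin s_h}X_{hi}\Big),
$$
where $\hat\alpha_h$ is the weighted least squares slope.

We draw the first unit in each stratum with probability proportional to $X_{hi}^{2-b}$, and later units by simple random sampling without replacement. For $b=1$, this is the design of Lahiri (1951) and Midzuno (1952). The weighted first draw makes a Taylor approximation unnecessary.

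Let $\bar X_h$, $\bar Z_h$ and $\bar Q_h$ be the stratum means of $X$, $X^b$ and $X^{2-b}$. Appendix D shows that a fixed allocation $(k_h)$ has MSE exactly $\sum_hv_hR_h(k_h)$, averaging over model and design, where
$$
R_h(k)=w_h^2\left(\frac1k-\frac1{N_h}\right)+d_h(N_h-k), \tag{7}
$$
$$
w_h=\frac{N_h\bar X_h}{\bar Q_h^{1/2}},\qquad d_h=\frac{N_h}{N_h-1}\left(\bar Z_h-\frac{\bar X_h^2}{\bar Q_h}\right).
$$
The Cauchy–Schwarz inequality gives $d_h\ge0$, with equality when $b=1$.

**Corollary.** *Run the priority rule with these $w_h$ and with $SS_h$ equal to the weighted residual sum of squares. Define $n^*$ and $n_h^*$ as in Theorem 1 with $\sigma_h^2=v_h$, and suppose $N_h\ge n^*$ for all $h$. Then*
$$
\mathrm E(\hat Y-Y)^2\le\sum_hv_hR_h(n_h^*).
$$
*For the ratio model $b=1$, the right side is the minimum of $\sum_hv_hR_h(k_h)$ over all real-valued allocations of $n^*$ units.*

**Proof.** No stratum receives more than $n^*$ units, so the rule is feasible. By Appendix D, the allocation has the same law as in Section 3, and the MSE is $\sum_hv_h\mathrm ER_h(n_h)$. Theorem 1 gives $\mathrm E(1/n_h)\le1/n_h^*$, and Jensen's inequality then gives $\mathrm E(n_h)\ge n_h^*$. Substitute both into (7). ∎

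For scale, Mendelson and Elliott use a planning pilot of 75 units for five strata, and one of 360 units for 24 strata. The corresponding values of $3(H-1)$ are 12 and 69, and the comparison here is with an allocation based on the true variances.

## 5 Discussion

### 5.1 Summary of results

For normal strata, ignorance of the variances costs at most $3(H-1)$ units at any fixed budget, and no smaller constant is valid for all budgets. When observations are charged individually, the minimax cost is exactly three units per stratum. The same priority attains both bounds. Because the guarantees hold at every parameter value, they also hold after averaging over any prior.

### 5.2 Limitations and future directions

Normality is used both to separate means from residuals and to control the chance of a very small variance estimate. We make no claim for binary or heavily skewed outcomes. The rule also requires each response before the next unit is assigned, which is not practical in every survey.

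The corollary assumes that $b$ is known and that no stratum can run out of units. For $b\ne1$, its benchmark minimizes the $1/k$ terms of (7), and need not minimize the whole expression. Exact fixed-budget results with take-all strata or delayed responses remain open, as does interval estimation after the priority rule.

## Appendix A. The bound on oversampling

### A.1 Facts about chi variables

We use $\gamma_\nu\gamma_{\nu+1}=\nu$, $\gamma_2^2=\pi/2$, and $\mathrm E(\chi_\nu^{-1})=1/\gamma_{\nu-1}$ for $\nu\ge2$. We also use
$$
\nu-\tfrac12\le\gamma_\nu^2\le\nu . \tag{8}
$$
The upper bound follows from Jensen's inequality. The lower bound is the inequality $\Gamma(x+1)/\Gamma(x+\frac12)>\sqrt{x+1/4}$ for $x\ge0$ (Watson 1959).

For $l\le\nu$, the ratio $S_l/S_\nu$ is independent of $(S_\nu,S_{\nu+1},\dots)$. Consequently $U_\nu$ and $\sqrt{S_\nu}/\gamma_\nu$, for $\nu\ge2$, are reverse martingales.

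### A.2 Proof of Lemma 1

Set $\ell_{D+1}=\infty$. For $1\le k\le D+1$, define the nondecreasing function
$$
\phi_k(x)=(k-1)\{\min(x,\ell_k)-\ell_{k-1}\}_++\ell_k\mathbf 1\{x>\ell_k\},
$$
omitting the last term when $k=D+1$. The value of $\phi_k(\eta_k)$ is $k\ell_k-(k-1)\ell_{k-1}$ for $k\le K$. It is $K(\eta_{K+1}-\ell_K)_+$ for $k=K+1$, and zero for larger $k$. Hence
$$
K\max(\ell_K,\eta_{K+1})=\sum_{k=1}^{D+1}\phi_k(\eta_k). \tag{9}
$$

Put $W_k=\sqrt{S_{k+1}}/\gamma_{k+1}$, so that $\eta_k\le W_k/(k-0.4)$. Let $T$ be an independent uniform variable on $(k-1,k)$. We first show that $W_k/(k-0.4)$ is stochastically smaller than $W_k/T$.

We have $\mathrm E(T^{k+1})\le(k-0.4)^{k+1}$. For $k=1$, this says $1/3\le0.36$. For $k\ge2$, put $a=(k+1)/(k-0.4)\le2$. Then
$$
\mathrm E\left(\frac T{k-0.4}\right)^{k+1}\le\int_{-0.6}^{0.4}e^{ay}\,dy\le1,
$$
because the integral is convex in $a$, equals 1 at $a=0$, and is below $0.97$ at $a=2$.

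Let $F$ be the distribution function of $W_k$. The variable $W_k^{k+1}$ has a decreasing density, so $F(y)$ is an increasing concave function of $y^{k+1}$. Jensen's inequality gives $\mathrm EF(xT)\le F(x(k-0.4))$ for $x>0$, which is the claimed ordering. Therefore
$$
\mathrm E\phi_k(\eta_k)\le\mathrm E\phi_k(W_k/T).
$$

Next put $G_k(y)=(y-k\ell_k)_+$, so that $G_0(y)=y$ and $G_{D+1}=0$. For every $y>0$,
$$
\mathrm E\phi_k(y/T)\le G_{k-1}(y)-G_k(y). \tag{10}
$$
There are three cases.

- If $y\le(k-1)\ell_k$, or if $k=D+1$, then $\phi_k(y/T)=(k-1)(y/T-\ell_{k-1})_+\le G_{k-1}(y)$, and $G_k(y)=0$.
- If $y\ge k\ell_k$, the right side of (10) is $k\ell_k-(k-1)\ell_{k-1}$, the maximum of $\phi_k$.
- Otherwise $\mathrm P(y/T>\ell_k)=y/\ell_k-(k-1)$. The left side is then at most $(k-1)(\ell_k-\ell_{k-1})+y-(k-1)\ell_k$, which equals the right side.

Each $G_k$ is convex and $(W_k)$ is a reverse martingale, so $\mathrm EG_k(W_{k+1})\le\mathrm EG_k(W_k)$. The expectation of (9) is thus at most
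$$
\sum_{k=1}^{D+1}\{\mathrm EG_{k-1}(W_k)-\mathrm EG_k(W_k)\}\le\mathrm E(W_1)=\tau .\qquad ∎
$$

## Appendix B. The bound on undersampling

The first assertion of Lemma 2 follows from $V\ge U_2/3$ and $U_2I_2=1/(0.6\gamma_2^2)>1$. For the second, the law of the path given $S_\nu$ does not depend on $\tau$, and rescaling lets us take $\lambda=1$. Write
$$
A_\nu=\{S_l>g_l\text{ for }2\le l<\nu\},\qquad f_\nu(s)=\mathrm E(V\mid S_\nu=s,\,A_\nu).
$$
The event $A_\nu$ is impossible when $s\le g_{\nu-1}$. We must therefore show that
$$
f_\nu(s)\ge\frac1{\nu+1}\qquad\text{for }g_{\nu-1}<s\le g_\nu . \tag{11}
$$
For $\nu=3$, this follows from $V\ge\frac23\gamma_2/\sqrt{g_3}=\pi/9.6>1/4$.

### B.1 Reduction to one endpoint

We show that $f_\nu$ is nonincreasing. Define $q_2(y)=\mathbf 1\{y>g_2\}$ and
$$
q_\nu(y)=\mathbf 1\{y>g_\nu\}\int_0^yq_{\nu-1}(y-u)\,u^{-1/2}\,du .
$$
By induction, each $q_\nu$ is nondecreasing. Given $S_\nu=s$ and $A_\nu$, the distribution function of $S_{\nu-1}$ at $y<s$ is
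$$
\frac{\int_0^yq_{\nu-1}(v)(s-v)^{-1/2}\,dv}{\int_0^sq_{\nu-1}(s-u)\,u^{-1/2}\,du}.
$$
The numerator is nonincreasing in $s$ and the denominator is nondecreasing. This conditional law is therefore stochastically increasing in $s$.

It follows that $f_3$ is nonincreasing. For $\nu\ge4$, $f_\nu(s)$ is the conditional mean of $f_{\nu-1}(S_{\nu-1})$, so induction gives the same conclusion. Since $S_{\nu-1}\le s$, we also obtain $f_\nu(s)\ge f_{\nu-1}(g_\nu)$ for $s\le g_\nu$.

Put $m=\nu-1\ge3$, and from now on condition on $S_m=s=g_{m+1}$. To prove (11), it suffices to show that
$$
\mathrm E[\{(m+2)V-1\}\mathbf 1_{A_m}]\ge0. \tag{12}
$$
Without the indicator, the expectation equals
$$
\beta_m=\frac{(m+2)\gamma_{m-1}}{(m-0.4)\gamma_{m+1}}-1=\frac{7m-10}{m(5m-2)}.
$$
We show that the complement of $A_m$ contributes less than $\beta_m$.

### B.2 Decomposition by the last crossing

On the complement of $A_m$, let $L$ be the largest $j\in\{2,\dots,m-1\}$ with $S_j\le g_j$. For a given $j$, put $i=m-j$, $x=g_j/s$ and
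$$
p_j=\frac{\Gamma(m/2)}{\Gamma(j/2+1)\,\Gamma(i/2)}\,x^{j/2}(1-x)^{i/2-1}.
$$
Then
$$
\mathrm P(L=j,\ S_j\in dv)\le p_j\,\frac j2\,\frac{v^{j/2-1}}{g_j^{j/2}}\,dv,\qquad 0<v\le g_j . \tag{13}
$$
For $i=1$, this follows by replacing $(s-v)^{-1/2}$ with $(s-g_j)^{-1/2}$ in the beta density of $S_j$. For $i\ge2$, the density of $(S_j,S_{j+1})$ at $(v,y)$ is
$$
\frac{\Gamma(m/2)\,s^{1-m/2}}{\Gamma(j/2)\,\Gamma(1/2)\,\Gamma((i-1)/2)}\,v^{j/2-1}(y-v)^{-1/2}(s-y)^{(i-3)/2}.
$$
On $\{L=j\}$ we have $v\le g_j<y$. Replace $(y-v)^{-1/2}$ with $(y-g_j)^{-1/2}$ and integrate over $g_j<y<s$ to obtain (13).

For $j\ge3$, the event $\{L=j\}$ depends only on $S_j,\dots,S_m$. On it we may therefore replace $V$ by its conditional mean $U_j$. By (8), $U_j\ge1/j$ when $S_j\le g_j$, so $(m+2)U_j-1$ is positive there. Under the probability density multiplying $p_j$ in (13), the mean of $U_j$ is
$$
\kappa_j=\frac j{(j-1.4)\gamma_j^2}\le\frac1{j-1.9},\qquad j\ge3 .
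$$

On $\{L=2\}$ we have $S_3>g_3$, so $V\le U_2/3+\pi/9.6$. This upper bound exceeds $1/3$ when $S_2\le g_2$. Its mean under the density in (13) is $4/(1.8\pi)+\pi/9.6<1.04$, and we set $\kappa_2=1.04$.

Thus (12) follows once we prove
$$
\sum_{j=2}^{m-1}t_j<\beta_m,\qquad t_j=p_j\{(m+2)\kappa_j-1\}. \tag{14}
$$

### B.3 The range $3\le m\le23$

Every term in (14) is in closed form. Direct evaluation gives the following ratios $\sum_jt_j/\beta_m$, to two decimals.

| $m$ | Ratio | $m$ | Ratio | $m$ | Ratio |
|---|---|---|---|---|---|
| 3 | 0.18 | 10 | 0.99 | 17 | 0.87 |
| 4 | 0.43 | 11 | 0.99 | 18 | 0.84 |
| 5 | 0.63 | 12 | 0.98 | 19 | 0.82 |
| 6 | 0.77 | 13 | 0.96 | 20 | 0.79 |
| 7 | 0.87 | 14 | 0.94 | 21 | 0.77 |
| 8 | 0.93 | 15 | 0.92 | 22 | 0.75 |
| 9 | 0.97 | 16 | 0.89 | 23 | 0.73 |

We give the two closest cases in full.

- For $m=10$, the values $10^4t_j$ are at most 268, 232, 147, 120, 114, 117, 123 and 117. They sum to 1238, while $10^4\beta_{10}=1250$.
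- For $m=11$, they are at most 246, 199, 120, 95, 87, 89, 96, 105 and 103. They sum to 1140, while $10^4\beta_{11}>1149$.

### B.4 The range $m\ge24$

Here $m\beta_m>1.33$. We need two preliminary facts.

First, $g_l/(l-1)^3$ increases to 1. Indeed, (8) gives
$$
\sqrt{\frac{g_{l+1}}{g_l}}\ge1+\frac{1.5l-0.2}{l(l-1.4)}\ge1+\frac{1.5l-1.125}{(l-1)^2}\ge\left(\frac l{l-1}\right)^{3/2}.
$$
The middle inequality reduces to $0.025l^2+0.325l\ge0.2$, and the last is a second-order Taylor bound. Since $g_{25}\ge23.6^2\cdot24.5$, we obtain
$$
g_j\le(j-1)^3,\qquad s\ge0.987m^3,\qquad x\le\left(\frac{j-1}m\right)^3. \tag{15}
$$

Second, the digamma function is concave and satisfies $\psi(y)\le\log y-1/(2y)\le\log(y-\frac14)$ for $y\ge\frac12$. Hence
$$
\Gamma(z+a)/\Gamma(z)\le\left(z+\tfrac a2-\tfrac14\right)^a,\qquad z\ge\tfrac12,\ a\ge0. \tag{16}
$$

**Terms with $j\le m/2$.** Since $p_2\le(m-2)x/2$, we have $mt_2\le0.52g_2/0.987<0.298$. For $j\ge3$, (15) and (16) give
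$$
mt_j\le\frac{m\{(m+2)\kappa_j-1\}}{\Gamma(j/2+1)}\left\{\frac{(2m-j-1)g_j}{3.948\,m^3}\right\}^{j/2}. \tag{17}
$$
For fixed $j$, this bound decreases on $m\ge\max(24,2j)$. The logarithmic derivative of the last factor is at most $-0.8j/m$. Since $1/\kappa_j\le j-1.4$, that of the first factor is at most $3/m$, and at most $2/m$ when $j=3$.

For $j=3,\dots,11$, evaluating (17) at $m=24$ gives the upper bounds
$$
0.125,\ 0.044,\ 0.022,\ 0.014,\ 0.011,\ 0.010,\ 0.010,\ 0.011,\ 0.014,
$$
whose sum is $0.261$.

For $j\ge12$, evaluate at $m=2j$. There $m\{(m+2)\kappa_j-1\}\le3.15j$. Using (15) and $\Gamma(j/2+1)\ge\sqrt{\pi j}\,\{j/(2e)\}^{j/2}$, we get
$$
mt_j\le\frac{3.15\,j\,e^{-3/2}}{\sqrt{\pi j}}\left(\frac{6e}{31.584}\right)^{j/2}\le0.4\sqrt j\,(0.72)^j .
$$
The last expression is below $0.027$ at $j=12$, and successive ratios are below $0.75$. These terms sum to less than $0.108$.

**Terms with $j>m/2$.** Put
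$$
r=\frac{i+1}{m+j-1},\qquad a_i=\frac{\{1.5(i+1)\}^{i/2-1}e^{-1.5(i+1)}}{\Gamma(i/2)}.
$$
By (15), $x\le\{(1-r)/(1+r)\}^3\le e^{-6r}$. Also $e^{-6r}\le j/m$, because $6r\ge i/j$. The function $x^{j/2}(1-x)^{i/2-1}$ increases on $(0,j/m)$, so
$$
x^{j/2}(1-x)^{i/2-1}\le e^{-1.5(i+1-r)}(2\sinh3r)^{i/2-1}.
$$
For $i\ge2$, (16) bounds $\Gamma(m/2)/\Gamma(j/2+1)$ by $\{(m+j+1)/4\}^{i/2-1}$. Use $(m+j+1)r=i+1+2r$ and $\sinh y\le ye^{y^2/6}$ to obtain
$$
mt_j\le a_i\exp\{2.5r+0.75(i-2)_+r^2\}\,\frac{m(i+3.9)}{j-1.9}. \tag{18}
$$
For $i=1$, (8) bounds the same gamma ratio by $\{(m+j)/4\}^{-1/2}$, and (18) follows from $\sinh y\ge y$.

For fixed $i$, the right side of (18) decreases in $m$. For $i=1,\dots,11$, its values at $m=24$ are at most
$$
0.101,\ 0.093,\ 0.076,\ 0.060,\ 0.047,\ 0.038,\ 0.031,\ 0.026,\ 0.023,\ 0.021,\ 0.021,
$$
whose sum is $0.537$.

For $i\ge12$, we have $m\ge2i$, so $r\le13/35$ and $m/(j-1.9)\le2.38$. Stirling's lower bound gives
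$$
a_i\le\frac{\sqrt i}{3e\sqrt\pi\,(i+1)}\left(\frac{\sqrt3}e\right)^i .
$$
Hence (18) is at most $0.42\sqrt i\,(0.71)^i\le0.4\sqrt i\,(0.72)^i$. These terms also sum to less than $0.108$.

Altogether,
$$
m\sum_jt_j\le0.298+0.261+0.108+0.537+0.108=1.312<m\beta_m .
$$
This proves (14) and completes the proof of Lemma 2. ∎

## Appendix C. Lower bounds

Rescale the observations so that every $w_h=1$. For a fixed vector of variances, give the means independent $N(0,\rho^2)$ priors. The sampling rule does not affect the posterior, so every strategy has average MSE at least
$$
\mathrm E\sum_h\left(\frac{n_h}{\sigma_h^2}+\frac1{\rho^2}\right)^{-1}. \tag{19}
$$
The Cauchy–Schwarz inequality and $\rho\to\infty$ give the known-variance bound of Section 3.1.

Let $\mathrm P_0$ and $\mathrm P_j$ be the prior predictive laws for two variance vectors that differ only in stratum $j$. Suppose $\sigma_j=\varepsilon$ under $\mathrm P_0$ and $\sigma_j=u$ under $\mathrm P_j$, with $\varepsilon\le u\le\rho$. Then
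$$
\mathrm P_j(n_j\le2)\ge\frac\varepsilon{2u}\,\mathrm P_0(n_j\le2). \tag{20}
$$
To see this, note that the likelihood ratio of the complete sampling record involves only the observations from stratum $j$. If there are two, their difference contributes a factor of at least $\varepsilon/u$, and their mean contributes at least $\rho/\sqrt{\rho^2+u^2}\ge1/2$. If there are fewer than two, the ratio is at least $1/2$.

### C.1 Proof of Theorem 2

Suppose (6) holds with $\Delta\le3(H-1)$. Constants below depend only on $H$, and we may assume that $n$ is large. Take $\varepsilon=n^{-3/2}$, $u=1$ and $\rho=n$. Under $\mathrm P_0$, let $\sigma_1=1$ and let all other standard deviations equal $\varepsilon$.

For $j\ge2$, the integrand of (19) under $\mathrm P_j$ is always at least $4/(n+1)$, and is at least $1/3$ when $n_j\le2$. By (6), its mean is at most
$$
\frac{(2+H\varepsilon)^2}{n-3H}=\frac4n+O(n^{-2}).
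$$
Hence $\mathrm P_j(n_j\le2)=O(n^{-2})$, and (20) gives $\mathrm P_0(n_j\le2)=O(n^{-1/2})$. It follows that
$$
\mathrm E_0(n_1)\le n-3(H-1)+O(n^{-1/2}).
$$
On the other hand, (6), (19) and Jensen's inequality give
$$
\frac1{\mathrm E_0(n_1)+n^{-2}}\le\frac{(1+H\varepsilon)^2}{n-\Delta},
$$
so $\mathrm E_0(n_1)\ge n-\Delta-O(n^{-1/2})$. Therefore $\Delta\ge3(H-1)-O(n^{-1/2})$. ∎

### C.2 The lower bound in Theorem 3

Suppose a strategy has regret at most $B<\infty$ everywhere. Under $\mathrm P_0$, let every standard deviation equal a fixed $\varepsilon>0$. Take $\rho=u$ and let $u\to\infty$.

By (19), the average risk under $\mathrm P_j$ is at least $\mathrm E_j\{u^2/(n_j+1)+c_jn_j\}$. The integrand is always at least $2u\sqrt{c_j}-c_j$, and is at least $u^2/3$ when $n_j\le2$. The average risk is at most $2u\sqrt{c_j}+O(1)$, so $\mathrm P_j(n_j\le2)=O(u^{-2})$. By (20), $\mathrm P_0(n_j\le2)\to0$ for every $j$.

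Under $\mathrm P_0$, the expected sampling cost is at most $B+2\varepsilon\sum_j\sqrt{c_j}$. Hence $3\sum_jc_j\le B+2\varepsilon\sum_j\sqrt{c_j}$. Letting $\varepsilon\to0$ gives $B\ge3\sum_jc_j$. ∎

## Appendix D. Calculations for the regression model

Omit the stratum subscript. Given the order in which units are drawn, dividing by $X_i^{b/2}$ produces a homoscedastic normal regression. Its recursive residuals are independent $N(0,v)$ variables (Brown, Durbin and Evans 1975). The first $k-1$ of them have sum of squares $SS$. They are independent of the slope fitted to the first $k$ units and of the outcomes not yet sampled.

The law of the residuals does not depend on the order. The allocation is therefore independent of the orders and has the law studied in Section 3. Given the orders and the allocation, the stratum prediction errors are independent, with mean zero and variance
$$
v\left\{\sum_{i\notin s}X_i^b+\frac{\left(\sum_{i\notin s}X_i\right)^2}{\sum_{i\in s}X_i^{2-b}}\right\}. \tag{21}
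$$

The first $k$ units form a given set $s$ with probability
$$
\binom Nk^{-1}\frac{\sum_{i\in s}X_i^{2-b}}{k\bar Q}.
$$
Write $\overline{X^2}$ for the mean of the $X_i^2$, and $S_x^2$ for the variance of the $X_i$ with divisor $N-1$. The two terms in braces in (21) then have expectations
$$
\frac{N-k}{N-1}\left(N\bar Z-\frac{\overline{X^2}}{\bar Q}\right)
\qquad\text{and}\qquad
\frac{(N-k)\{kS_x^2/N+(N-k)\bar X^2\}}{k\bar Q}.
$$
Adding them and substituting $\overline{X^2}=\bar X^2+(N-1)S_x^2/N$ gives (7). ∎
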